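\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VolC}{\mathrm{Vol}^{\vee}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{Additivity of dual mixed volume, vertex by vertex}
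\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Lam and Xue on the additivity of dual mixed volume under mixed subdivisions. The identity holds separately at each vertex of the subdivision, where it reduces to integrating an exponential over an interval. Neither the Cayley trick nor the polarity involution on the algebra of cones is used. The argument allows unbounded polyhedra and cells that do not meet face to face. We also recover the valuative property of dual volume and the formula for the Cayley polytope.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $\bP=(P_1,\ldots,P_r)$ be a sequence of polytopes in $\R^d$ whose Minkowski sum is full-dimensional. For $x_1,\ldots,x_r>0$ and $\z$ in the interior of $\x\bP:=x_1P_1+\cdots+x_rP_r$, the normalized volume of the polar of $\x\bP-\z$ is a rational function $m_\bP(\x,\z)$. Gao, Lam and Xue \cite{GLX} study this \emph{dual mixed volume} in connection with canonical forms of positive geometries \cite{ABL}. Their main theorem \cite[Theorem 9.4]{GLX} asserts that
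\begin{equation}\label{eq:main}
m_\bP(\x,\z)=\sum_{\bQ\in\cS}m_\bQ(\x,\z)
\end{equation}
for every mixed subdivision $\cS$ of $\bP$.

Their proof, the only one we know of, has two ingredients.
\begin{enumerate}
\item[(a)] For every positive $\x$, the rescaled cells $\x\bQ$ subdivide $\x\bP$. This is deduced from the Cayley trick of Huber, Rambau and Santos \cite{HRS}.
\item[(b)] Dual volume is a valuation. This is deduced, through eight lemmas, from Lawrence's polarity theorem \cite{Lawrence}.
\end{enumerate}
Other routes to (b) are known (see Remark~\ref{rmk:earlier}), but substituting one of them still leaves (a) to be proved. The proof given here does not need (a), and it obtains a refinement of (b) from a one-variable integral. Its only inputs are calculus and the elementary facts about cones listed in Section~\ref{sub:cones}.

\subsection{Vertex terms}
In Section~\ref{sec:vertex}, we sort the summands in the definition of $m_\bP$ by vertex. A vertex $\p=\p_1+\cdots+\p_r$ of $P=P_1+\cdots+P_r$ contributes a rational function $\omega_\p(P;\w)$, evaluated at $\w=\z-\sum_ix_i\p_i$. The parameters $\x$ enter only through this substitution. In Section~\ref{sec:valuation}, we prove that $\omega_\p$ is a valuation for each fixed point $\p$.

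\subsection{Mixed subdivisions}
In a mixed subdivision, all cells at a vertex $\p$ decompose it in the same way, and so they call for the same substitution. Thus \eqref{eq:main} can be read off from the single subdivision at $\x=(1,\ldots,1)$, without knowing how the rescaled cells fit together. This is carried out in Section~\ref{sec:mixed} (Theorem~\ref{thm:main}).

\subsection{The Cayley polytope}
Section~\ref{sec:Cayley} plays no part in the proof of \eqref{eq:main}. It derives the formula of \cite[Theorem 10.3]{GLX} for the Cayley polytope by a change of variables, with no use of subdivisions.

\section{Vertex terms of dual mixed volume}\label{sec:vertex}
\subsection{Cones and their Laplace transforms}\label{sub:cones}
All cones are polyhedral, and a cone is \emph{pointed} if it contains no line. For a polyhedron $P\subseteq\R^d$ and $\p\in P$, the \emph{support function} and the \emph{normal cone} are
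\[
h_P(\bv):=-\inf_{\y\in P}\ip{\bv,\y},\qquad
N(P,\p):=\{\bv\mid\ip{\bv,\y-\p}\geq0\text{ for all }\y\in P\}.
\]
By Farkas' lemma, $N(P,\p)$ is generated by the inner normals of those defining inequalities of $P$ that are tight at $\p$. It is pointed when $P$ is full-dimensional, and it has dimension $d$ exactly when $\p$ is a vertex. We also use that every cone can be triangulated into simplicial cones, and that for a pointed cone $C$ the set
\[
U(C):=\{\w\mid\ip{\bv,\w}>0\text{ for all }\bv\in C\setminus\{\zero\}\}
\]
is open and non-empty.

If $\bv_1,\ldots,\bv_d$ is a basis and every $\ip{\bv_j,\w}$ is positive, then integrating in this basis gives
\begin{equation}\label{eq:simplicial}
\int_{\cone(\bv_1,\ldots,\bv_d)}e^{-\ip{\bv,\w}}\,d\bv
=\frac{|\det(\bv_1,\ldots,\bv_d)|}{\ip{\bv_1,\w}\cdots\ip{\bv_d,\w}}.
\end{equation}
Hence, for a pointed cone $C$ and $\w\in U(C)$, the integral
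\[
L_C(\w):=\int_Ce^{-\ip{\bv,\w}}\,d\bv
\]
is the sum of the fractions \eqref{eq:simplicial} over the $d$-dimensional cones of any triangulation of $C$. We regard $L_C$ as a rational function of $\w$. It is zero if $\dim C<d$.

\begin{defin}\label{def:omega}
The \emph{vertex term} of a polyhedron $P$ at a point $\p\in\R^d$ is
\[
\omega_\p(P)=\omega_\p(P;\w):=
\begin{cases}
L_{N(P,\p)}(\w)&\text{if $P$ is full-dimensional and $\p\in P$,}\\
0&\text{otherwise.}
\end{cases}
\]
In particular, it vanishes unless $\p$ is a vertex of $P$.
\end{defin}

\subsection{Dual mixed volume}
Given a sequence of polyhedra $\bP=(P_1,\ldots,P_r)$, we write $P$ for its Minkowski sum, and likewise $Q$ for that of $\bQ$.

\begin{defin}[{\cite[Definitions 2.5 and 7.1]{GLX}}]\label{def:m}
Suppose that $P$ is full-dimensional, and triangulate the normal cones at its vertices. Summing over the resulting $d$-dimensional simplicial cones, set
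\[
m_\bP(\x,\z):=\sum_{\cone(\bv_1,\ldots,\bv_d)}
\frac{|\det(\bv_1,\ldots,\bv_d)|}{\prod_{j=1}^d\big(\sum_{i=1}^rx_ih_{P_i}(\bv_j)+\ip{\bv_j,\z}\big)}.
\]
The case $r=1$, $x_1=1$ is the \emph{dual volume function} $\VolC_\z(P)$. Lower-dimensional polyhedra have dual volume function $0$.
\end{defin}

The next lemma shows in particular that the triangulation is immaterial. For $r=1$, this grouping of terms appears in the proof of \cite[Theorem 2.13]{GLX}; it is in the spirit of Brion's formula \cite{Brion}.

\begin{lemma}\label{lem:vertex}
Let $P$ be full-dimensional. Each vertex $\p$ of $P$ has exactly one expression $\p=\p_1+\cdots+\p_r$ with $\p_i\in P_i$, and
\begin{equation}\label{eq:vertex}
m_\bP(\x,\z)=\sum_{\p\text{ vertex of }P}\omega_\p(P;\,\z-x_1\p_1-\cdots-x_r\p_r).
\end{equation}
\end{lemma}
\begin{proof}
Take any such expression, and let $\bv\in N(P,\p)$. For $\y\in P_i$, the point $\p-\p_i+\y$ lies in $P$, so $\ip{\bv,\y-\p_i}\geq0$. Thus $h_{P_i}(\bv)=-\ip{\bv,\p_i}$. Since $N(P,\p)$ spans $\R^d$, this determines $\p_i$. It also shows that for a simplicial cone inside $N(P,\p)$, the factors of the denominator in Definition~\ref{def:m} are $\ip{\bv_j,\z-\sum_ix_i\p_i}$. Comparing with \eqref{eq:simplicial} gives \eqref{eq:vertex}.
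\end{proof}

We call $(\p_1,\ldots,\p_r)$ the \emph{label} of the vertex $\p$ in $\bP$.

\section{Valuative property of vertex terms}\label{sec:valuation}
Write $[P]$ for the indicator function of $P$.

\begin{theorem}\label{thm:valuation}
Let $P_1,\ldots,P_n\subseteq\R^d$ be polyhedra, and let $\alpha_1,\ldots,\alpha_n\in\R$ satisfy $\sum_k\alpha_k[P_k]=0$ almost everywhere. Then
\[
\sum_k\alpha_k\,\omega_\p(P_k)=0\qquad\text{for every }\p\in\R^d.
\]
\end{theorem}

Summing over $\p$ gives $\sum_k\alpha_k\VolC_\z(P_k)=0$. Together with its specialization at $\z=\zero$, this is \cite[Theorem 3.1]{GLX}.

\begin{remark}\label{rmk:earlier}
The statement of Theorem~\ref{thm:valuation} should be regarded as known. One can obtain it by passing to tangent cones and composing Lawrence's polarity map \cite{Lawrence} with the exponential valuation of Lawrence and Khovanskii--Pukhlikov; see \cite{Barvinok}. For polytopes, the additivity of dual volume also follows from Kuperberg's extension \cite{Kuperberg} of Filliman duality \cite{Filliman}, proved with Newman's theorem on stellar moves, or from the theory of canonical forms \cite{ABL}. We use none of these results.

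Two devices below are borrowed. Reduction to a single cut is standard in valuation theory \cite[Section 6.2]{Schneider}, and splittings into two pieces also appear in \cite{Kuperberg} and in the proof of the lattice analogue \cite[Theorem 4.1]{GLXlattice}. The change of sign on reversing a ray is familiar from the Lawrence--Varchenko formula; see \cite{BHS}.
\end{remark}

\begin{lemma}\label{lem:cut}
Suppose that a hyperplane $H$ meets the interior of a polyhedron $P$, cutting it into closed pieces $P^+$ and $P^-$. Then $\omega_\p(P)=\omega_\p(P^+)+\omega_\p(P^-)$ for every $\p\in\R^d$.
\end{lemma}
\begin{proof}
If $\p\notin P$, all three terms vanish. If $\p\in P\setminus H$, one piece agrees with $P$ near $\p$ and the other misses $\p$. So let $\p\in P\cap H$, and choose orthonormal coordinates in which $P^\pm=\{\y\in P\mid\pm\ip{\e_d,\y-\p}\geq0\}$. The normal cones of $P$ and $P^\pm$ at $\p$ are
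\[
C:=N(P,\p),\qquad C^\pm:=C\pm\R_{\geq0}\,\e_d.
\]
They are pointed, because all three polyhedra are full-dimensional.

Write $\bv=(\bv',t)$ and $\w=(\w',s)$ in $\R^{d-1}\times\R$, and let $D$ be the projection of $C$ to $\R^{d-1}$. As $P$ has points on both sides of $H$, neither $\e_d$ nor $-\e_d$ lies in $C$. The inequalities defining $C$ therefore include both upper and lower bounds on $t$. So the fibers of $C$, $C^+$ and $C^-$ over $\bv'\in D$ are
\[
[a(\bv'),b(\bv')],\qquad[a(\bv'),\infty),\qquad(-\infty,b(\bv')],
\]
where $a$ is a maximum and $b$ a minimum of finitely many linear forms. For $\w\in U(C)$, put
\[
A(\w):=\int_De^{-\ip{\bv',\w'}-s\,a(\bv')}\,d\bv',\qquad
B(\w):=\int_De^{-\ip{\bv',\w'}-s\,b(\bv')}\,d\bv'.
\]
The exponents are negative for $\bv'\neq\zero$, since the graphs of $a$ and $b$ lie in $C$. Divide $D$ into simplicial cones on which $a$ and $b$ are linear. By \eqref{eq:simplicial} in dimension $d-1$, each of $A$ and $B$ converges and is given by a single rational function on all of $U(C)$. (Both are $0$ if $\dim D<d-1$, and both are $1$ if $d=1$.)

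Integrating $e^{-st}$ over the three fibers now gives
\[
L_C=\frac{A-B}{s},\qquad L_{C^+}=\frac{A}{s},\qquad L_{C^-}=-\frac{B}{s}.
\]
The first two equalities hold on $U(C^+)=U(C)\cap\{s>0\}$, and the third on $U(C^-)=U(C)\cap\{s<0\}$. These open sets are non-empty, so all three are identities of rational functions. Hence $L_C=L_{C^+}+L_{C^-}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valuation}]
We may discard the lower-dimensional $P_k$. The facet hyperplanes of the others divide $\R^d$ into finitely many closed full-dimensional chambers $R$. Cut $P_k$ by these hyperplanes in turn, applying Lemma~\ref{lem:cut} whenever a hyperplane meets the interior of a piece. The result is $\omega_\p(P_k)=\sum_{R\subseteq P_k}\omega_\p(R)$, so that
\[
\sum_k\alpha_k\,\omega_\p(P_k)=\sum_R\Big(\sum_{k:\,R\subseteq P_k}\alpha_k\Big)\,\omega_\p(R).
\]
The inner sum is the constant value of $\sum_k\alpha_k[P_k]$ on the interior of $R$, which is $0$.
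\end{proof}

\section{Mixed subdivisions}\label{sec:mixed}
Fix a sequence of polyhedra $\bP=(P_1,\ldots,P_r)$ with full-dimensional sum $P$.

\begin{defin}\label{def:mixed}
A \emph{cell} of $\bP$ is a sequence $\bQ=(Q_1,\ldots,Q_r)$ of polyhedra $Q_i\subseteq P_i$ whose sum $Q$ is full-dimensional. A \emph{mixed subdivision} of $\bP$ is a finite collection of cells whose sums cover $P$, such that for any two distinct cells $\bQ$ and $\bQ'$,
\begin{equation}\label{eq:proper}
Q\cap Q'=(Q_1\cap Q'_1)+\cdots+(Q_r\cap Q'_r),
\end{equation}
and this set is a proper, possibly empty, face of both $Q$ and $Q'$.
\end{defin}

In \cite{GLX}, each $P_i$ is a polytope and each $Q_i$ is spanned by vertices of $P_i$. We need neither restriction. The form of the intersection condition is discussed in Remark~\ref{rmk:definition}.

\begin{theorem}\label{thm:main}
Every mixed subdivision $\cS$ of $\bP$ satisfies
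\[
m_\bP(\x,\z)=\sum_{\bQ\in\cS}m_\bQ(\x,\z).
\]
More generally, this holds for every finite collection $\cS$ of cells such that
\begin{enumerate}
\item[(i)] the sums of the cells cover $P$ and have pairwise disjoint interiors, and
\item[(ii)] for $\bQ,\bQ'\in\cS$, each common vertex of $Q$ and $Q'$ has the same label in $\bQ$ and in $\bQ'$.
\end{enumerate}
\end{theorem}
\begin{proof}
A mixed subdivision satisfies (i) by definition. By \eqref{eq:proper}, a common vertex of $Q$ and $Q'$ is a sum of points $\p_i\in Q_i\cap Q_i'$, and these form its label in both cells. This gives (ii).

Now assume (i) and (ii), and let $V$ consist of the vertices of $P$ and of all the sums $Q$. If $\p$ is a vertex of both $P$ and $Q$, its label in $\bQ$ is also its label in $\bP$, because $Q_i\subseteq P_i$. Together with (ii), this shows that each $\p\in V$ has a single label $(\p_1,\ldots,\p_r)$, valid wherever $\p$ occurs as a vertex.

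By (i), we have $[P]=\sum_{\bQ\in\cS}[Q]$ almost everywhere, so Theorem~\ref{thm:valuation} gives
\begin{equation}\label{eq:local}
\omega_\p(P;\w)=\sum_{\bQ\in\cS}\omega_\p(Q;\w).
\end{equation}
Substitute $\w=\z-\sum_ix_i\p_i$ and sum over $\p\in V$. A polyhedron contributes only at its own vertices, so by \eqref{eq:vertex} the left side becomes $m_\bP(\x,\z)$ and the right side becomes $\sum_{\bQ\in\cS}m_\bQ(\x,\z)$.
\end{proof}

\begin{example}
Let $P_1=[\zero,\e_1]$, $P_2=[\zero,\e_2]$ and $P_3=[\zero,-\e_1-\e_2]$ in $\R^2$. The hexagon $P$ is subdivided by the cells $(P_1,P_2,\{\zero\})$, $(P_1,\{\zero\},P_3)$ and $(\{\zero\},P_2,P_3)$. At the points $\zero$ and $\e_1$, the identity \eqref{eq:local} reads
\begin{align*}
0&=\frac1{w_1w_2}+\frac1{w_2(w_2-w_1)}+\frac1{w_1(w_1-w_2)},\\
\frac1{w_1(w_1-w_2)}&=-\frac1{w_1w_2}+\frac1{w_2(w_1-w_2)}+0.
\end{align*}
The labels are $(\zero,\zero,\zero)$ and $(\e_1,\zero,\zero)$, so these identities are used with $\w=\z$ and $\w=\z-x_1\e_1$, respectively.
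\end{example}

\begin{example}\label{ex:labels}
Condition (ii) cannot be dropped. For $P_1=P_2=[0,1]$, we have $m_\bP=\frac1z+\frac1{x_1+x_2-z}$. The cells $([0,1],\{0\})$ and $([0,1],\{1\})$ satisfy (i), but they label the vertex $1$ differently. Their dual mixed volumes add up to
\[
\Big(\frac1z+\frac1{x_1-z}\Big)+\Big(\frac1{z-x_2}+\frac1{x_1+x_2-z}\Big)\neq m_\bP.
\]
Replacing the second cell by $(\{1\},[0,1])$ produces a mixed subdivision. The third fraction becomes $\frac1{z-x_1}$ and cancels the second.
\end{example}

\begin{remark}\label{rmk:definition}
Condition \eqref{eq:proper} says that cells meet as labeled Minkowski sums, as in \cite{HRS}; it is written in this form in \cite[Definition 3.1]{Horn}. In \cite{Santos} and \cite[Definition 9.1]{GLX}, the requirement is worded as proper intersection of $Q_i$ and $Q_i'$ for each $i$. Read literally, that wording admits the first pair of cells in Example~\ref{ex:labels}, for which both \eqref{eq:main} and the Cayley trick fail. The intended collections are those whose Cayley polytopes subdivide the Cayley polytope of $\bP$ \cite[Proposition 10.2]{GLX}, and all of them satisfy Definition~\ref{def:mixed}. Indeed, in the notation of Section~\ref{sec:Cayley}, the common proper face $\cC(\bQ)\cap\cC(\bQ')$ is the convex hull of the sets $(Q_i\cap Q_i')\times\{\e_i\}$, since these contain its vertices. Slicing at $\x=(1/r,\ldots,1/r)$ gives the conditions of the definition.
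\end{remark}

\section{The Cayley polytope}\label{sec:Cayley}
Let $\bP$ be a sequence of polytopes with full-dimensional sum. Its \emph{Cayley polytope} $\cC(\bP)$ is the convex hull of the sets $P_i\times\{\e_i\}$ in $\R^d\times\R^r$. The dilate $t\,\cC(\bP)$ lies in the hyperplane $\{(\z,\x)\mid\sum_ix_i=t\}$, and its dual volume is computed there. Following \cite[Section 11.1]{GLX}, normal vectors lie in $\R^d\times(\R^r/\R\one)$, where $\one=(1,\ldots,1)$, and determinants are taken after appending the column $(\zero,\one)$. Equivalently, $\R^r/\R\one$ carries the Lebesgue measure obtained by setting any one coordinate to $0$.

\begin{theorem}[{\cite[Theorem 10.3]{GLX}}]\label{thm:Cayley}
With $t=x_1+\cdots+x_r$, we have
\[
\VolC_{(\z,\x)}\big(t\,\cC(\bP)\big)=\frac{x_1+\cdots+x_r}{x_1\cdots x_r}\;m_\bP(\x,\z).
\]
\end{theorem}

The proof integrates out the extra variables, as in the Cayley trick for Euler integrals \cite{GKZ}.

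\begin{proof}
Both sides are rational in $(\x,\z)$, so we may assume that all $x_i>0$ and that $\z$ is interior to $\x\bP$. Then $g(\bv):=\sum_ix_ih_{P_i}(\bv)+\ip{\bv,\z}$ is positive for $\bv\neq\zero$. Applying \eqref{eq:simplicial} to each cone in Definition~\ref{def:m} gives $m_\bP(\x,\z)=\int_{\R^d}e^{-g}$.

The support function of $t\,\cC(\bP)-(\z,\x)$ is
\[
G(\bv,\tau)=t\max_i\big(h_{P_i}(\bv)-\tau_i\big)+\ip{\bv,\z}+\ip{\tau,\x}
=g(\bv)+\sum_ix_i\big(\sigma_i-\min_j\sigma_j\big),
\]
where $\sigma_i:=\tau_i-h_{P_i}(\bv)$. It is positive away from the origin of $\R^d\times(\R^r/\R\one)$, so in the same way the left side of the theorem equals $\int e^{-G}$. For fixed $\bv$, the change from $\tau$ to $\sigma$ is a translation. On the region where $\sigma_j$ is smallest, we set $\sigma_j=0$ and integrate the other $\sigma_i$ over $[0,\infty)$. This yields
\[
\int e^{-G}=\Big(\sum_{j=1}^r\prod_{i\neq j}\frac1{x_i}\Big)\int_{\R^d}e^{-g}
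=\frac{x_1+\cdots+x_r}{x_1\cdots x_r}\;m_\bP(\x,\z).\qedhere
\]
\end{proof}

\end{document}
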